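\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CW}{\mathcal{W}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Hurwitz stabilisers and elliptic surfaces]{Hurwitz stabilisers of
alternating factorisations and monodromy of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
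Let $a,b$ be the standard parabolic generators of $\PSL_2(\ZZ)$. We determine,
for every $n$, the stabiliser of the $n$-tuple $(a,b,a,b,\dots)$ under the
Hurwitz action: it is generated by $n-2$ half twists and the cube of one more.
L\"onne computed this group for $n\leq 6$ and left the general case open. As a
consequence, for an elliptic surface over $\PP^1$ whose singular fibres are
nodal, every mapping class of the base which lifts to a diffeomorphism of the
surface is the monodromy of an algebraic family, and these classes form a
finitely generated group. The proof combines primitive factorisations with
equivariant maps to the tree of the modular group.

\textbf{Keywords:} Hurwitz action, modular group, elliptic surface, braid
monodromy, primitive factorisation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma=\PSL_2(\ZZ)$, and let $a,b\in\Gamma$ be the classes of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
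$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, so that
\[ \Gamma=\langle a,b \mid aba=bab,\ (ab)^3=1\rangle . \]
A \emph{twist} is a conjugate of $a$. We write $g^h$ for $h^{-1}gh$, and we
conjugate tuples entry by entry.

\begin{defn}
A \emph{factorisation of length $n$} of $w\in\Gamma$ is an $n$-tuple of twists
with product $w$. The \emph{alternating factorisation} of length $n$ is
$t_n=(a,b,a,b,\dots)$, and its product is denoted by $w_n$.
\end{defn}

The element $w_n$ depends only on $n$ modulo $6$, and it is trivial exactly when
$6$ divides $n$. The subject of this article is the group of braids fixing $t_n$.

\subsection*{Hurwitz action}

\begin{defn}
The braid group $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ acts from the
right on $n$-tuples of elements of any group: $\sigma_i$ replaces the entries
$(g_i,g_{i+1})$ by $(g_{i+1},g_i^{\,g_{i+1}})$. We denote by $G_n$ the
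stabiliser of $t_n$.
\end{defn}

Some elements of $G_n$ are apparent. The braid relation between $a$ and $b$ gives
$\sigma_i^3\in G_n$. Since the entries in positions $i$ and $i+2$ are equal,
$G_n$ also contains the half twist $\tau_i:=\sigma_i^{-1}\sigma_{i+1}\sigma_i$.
For $n\geq2$ we put
\[ E_n:=\langle \sigma_1^3,\ \tau_1,\dots,\tau_{n-2}\rangle\subseteq G_n, \]
and we put $E_1:=\{1\}$. Our main result is that there is nothing else.

\begin{thm}[Hurwitz stabiliser]\label{thmmain}
For every $n\geq1$, we have $G_n=E_n$.
\end{thm}

A twist has a unique lift to a conjugate of the corresponding generator of
$\SL_2(\ZZ)$, or of $B_3$. The theorem therefore holds for the alternating tuple
in these two groups as well.

\subsection*{Algebraic and smooth monodromy}

For $d\geq1$, let $\CW_d$ be the space of pairs $(P,Q)$ of binary forms of
degrees $4d$ and $6d$ such that $Q^2-P^3$ has $12d$ distinct zeros. It is
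connected, being Zariski open in a vector space. A point of $\CW_d$ defines an
elliptic surface
\[ Y^2=X^3-3PX+2Q \]
over $\PP^1$, with a nodal fibre over each point of the zero set $S$ of $Q^2-P^3$
and no other singular fibre. Consider three subgroups of the mapping class group
$\Mod(\PP^1,S)$:
\begin{itemize}
\item $\Alg$, the image of $\pi_1(\CW_d)$;
\item $\Lift$, the classes covered by an orientation-preserving diffeomorphism
of the surface;
\item $\Stab$, the stabiliser of the conjugacy class of the monodromy
representation $\pi_1(\PP^1-S)\to\SL_2(\ZZ)$.
\end{itemize}
A family of Lefschetz fibrations over an interval is differentiably trivial, so
$\Alg\subseteq\Lift$. The inclusion $\Lift\subseteq\Stab$ is clear.

\begin{thm}\label{thmell}
For every $d\geq1$, we have $\Alg=\Lift=\Stab$. This group is the image of
$E_{12d}$; in particular it is generated by $12d-1$ elements.
\end{thm}

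The proof has a parallel in the work of Ripoll \cite{Rip}. He reads Hurwitz orbits
as connected components of the strata of the Lyashko--Looijenga covering, and he
works on the \emph{primitive} strata, where several factors have merged into a
single long one. Here the components to be counted are the cosets in $G_n/E_n$,
and the useful primitive strata are those whose long factor equals $1$. We show
that each of them singles out one coset, and then that all cosets are joined. In
\cite{Rip}, connectedness comes from parametrising a stratum by a linear
subspace. We use instead the convexity of the space of equivariant maps to a tree.

Sections~\ref{secalg} and~\ref{secbases} contain algebraic preliminaries and a
reformulation of Theorem~\ref{thmmain} in terms of arcs in a disc. In
Section~\ref{seccharts} we obtain factorisations from maps to the tree of
$\Gamma$. Primitive factorisations are studied in Section~\ref{secprim}. The
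proof of Theorem~\ref{thmmain} is completed in Section~\ref{secconn}, and that of
Theorem~\ref{thmell} in Section~\ref{secell}.

\medskip
The remainder of this introduction describes where the problem comes from.

\subsection*{Orbits and stabilisers}

By a theorem of Moishezon and Livn\'e \cite{Moi}, the factorisations of $1$ of a
given length form one Hurwitz orbit. This classifies genus one Lefschetz
fibrations over the sphere. The stabiliser describes the symmetries of these
fibrations, and much less is known about it. For transpositions in a symmetric
group, generators of Hurwitz stabilisers were found by Birman and Wajnryb
\cite{BW} and by Catanese and Wajnryb \cite{CW}. In those cases the orbit is
finite, so the stabiliser is automatically finitely generated. Here this argument
is not available: $\Lift$ has infinite index in $\Mod(\PP^1,S)$ \cite{Jac}.

\subsection*{L\"onne's problem}

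Donaldson \cite{Don} asked which of the topologically possible degenerations of a
Lefschetz fibration occur algebraically. In this spirit, L\"onne
\cite{Lo1,Lo2} computed the algebraic braid monodromy of elliptic fibrations with
fibres of types $I_1$ and $I_0^*$. He reduced its equality with the smooth
monodromy to the statement of Theorem~\ref{thmmain}, with a larger generating
set, and he proved that statement for $n\leq6$. This range contains no fibration
with nodal fibres only, since such a fibration has at least twelve of them. To
our knowledge the cases $n\geq7$ have remained open. The fact that $E_{12d}$ maps
into $\Alg$ is due to L\"onne; we include a short proof.

Two ideas are borrowed. Encoding monodromy by a $1$-dimensional
``chart'' was used in \cite{KMMW} to reprove the Moishezon--Livn\'e theorem.
Transverse maps to graphs were used in \cite{MP} to study stabilisers in mapping
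class groups, most completely when no simple closed curve has trivial image. The
difficulty in our case comes precisely from such curves. Apart from the standard
facts recalled in \S\ref{subbases}, the proofs below are self-contained.

\section{The modular group and the subgroup $E_n$}\label{secalg}

\subsection{The tree of $\Gamma$}

Put $u=ab$, $s=aba$ and $c=a^b$. Then $\Gamma=\langle s\rangle*\langle u\rangle
\simeq\ZZ/2*\ZZ/3$, and $ab=bc=ca$. Conjugation by $s$ exchanges $a$ and $b$, and
conjugation by $u$ permutes $a,b,c$ cyclically. The centre of $\Gamma$ is
trivial, and the centraliser of $b$ is $\langle b\rangle$. The abelianisation is
$\ZZ/6$, where every twist maps to $1$. Hence \emph{the length of a factorisation
of $1$ is a multiple of $6$}.

The group $\Gamma$ acts on the trivalent tree $T$, simply transitively on
oriented edges. Let $v_0$ be the vertex fixed by $u$. The element $s$ reverses an
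edge at $v_0$. Thus $a=u^{-1}s$ translates by one step along an axis containing
$v_0$.

\begin{defn}
The \emph{basic pairs} are $(a,b)$, $(b,c)$ and $(c,a)$. They are permuted
cyclically by $\sigma_1$, and also by conjugation by $u$.
\end{defn}

\begin{lemma}\label{lemtree}
Let $g,g'$ be twists whose axes contain $v_0$. If $gg'$ fixes $v_0$, then
$(g,g')$ is a basic pair.
\end{lemma}

\begin{proof}
The elements sending $v_0$ to a neighbour are the $u^isu^j$. By abelianisation,
such an element is a twist only if $i+j\equiv-1 \pmod 3$. So
$g,g'\in\{a,b,c\}$. The square of a twist fixes no vertex, and $ba=u^a$ fixes
only $a^{-1}v_0\neq v_0$. Conjugating by powers of $u$ excludes the other two
non-basic pairs.
\end{proof}

\subsection{Some elements of $E_n$}

The braid relations give
\begin{equation}\label{eqtau}
\tau_i=\sigma_{i+1}\sigma_i\sigma_{i+1}^{-1},\qquad
\sigma_{i+1}=\tau_i^{-1}\sigma_i\tau_i .
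\end{equation}
So $E_n$ contains every $\sigma_i^3$, and any one of them may replace
$\sigma_1^3$ in the definition.

A \emph{window} is an interval $[i,j]\subseteq[1,n]$. Let $B_{[i,j]}$ be the
braid group on these strands and $\Delta^2_{[i,j]}$ its full twist, which
conjugates the entries in the window by their product. We identify $B_m$ with
$B_{[1,m]}$ and write $\Delta_m^2$ for $\Delta^2_{[1,m]}$. Finally, put
$k=\lfloor n/2\rfloor$ and
\[ \delta=\sigma_1\sigma_2\cdots\sigma_{n-1},\qquad
   \eta=\sigma_1\sigma_3\cdots\sigma_{2k-1},\qquad
   \beta_j=\sigma_{2j}\sigma_{2j-1}\sigma_{2j+1}\sigma_{2j}\quad(1\leq j<k). \]
We have $\delta^n=\Delta_n^2$. The braid $\beta_j$ exchanges two adjacent pairs of
strands. Let $M_k$ be the subgroup generated by the $\sigma_{2j-1}$ ($j\leq k$)
and the $\beta_j$.

\begin{lemma}\label{lempairs}
\begin{enumerate}[(i)]
\item $M_k\cap G_n\subseteq E_n$.
\item The braid $\eta$ normalises $E_{2k}$, and $\eta^3\in E_{2k}$.
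\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqtau} we have
$\tau_{2j-1}\tau_{2j}=\sigma_{2j-1}^{-1}\beta_j\sigma_{2j+1}^{-1}$. Conjugation by
$\beta_j$ exchanges $\sigma_{2j-1}$ and $\sigma_{2j+1}$, and fixes the other
generators of odd index.

(i) It follows that an element of $M_k$ can be written
$e\prod_j\sigma_{2j-1}^{m_j}$ with $e\in E_n$. It fixes $t_n$ only if all $m_j$
are multiples of $3$, and then it lies in $E_n$.

(ii) The braid $\eta$ commutes with $\sigma_1^3$ and with $\tau_{2j-1}\tau_{2j}$,
and $\eta\tau_{2j-1}\eta^{-1}=\tau_{2j}$ by \eqref{eqtau}. So it normalises each
subgroup $\langle\tau_{2j-1},\tau_{2j}\rangle$. The last claim is clear.
\end{proof}

\begin{lemma}\label{lemsmall}
Theorem~\ref{thmmain} holds for $n\leq3$.
\end{lemma}

\begin{proof}
The cases $n\leq2$ are immediate. For $n=3$, the pair $(\tau_1,\sigma_1)$ is
conjugate to $(\sigma_2,\sigma_1)$. Sending it to the two matrices of the
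introduction defines a surjection $B_3\to\SL_2(\ZZ)$, whose kernel is generated
by $\Delta_3^4$. The image of $\tau_1\sigma_1^3$ has trace $-1$, so
$(\tau_1\sigma_1^3)^3$ is in the kernel. Its exponent sum is $12$, so it equals
$\Delta_3^4$. The image of $E_3$ is the congruence subgroup $\Gamma_1(3)$, of
index $8$. Hence $E_3$ has index $8$ in $B_3$, and the index of $G_3$ divides $8$.

The orbits of $t_3$ under $\sigma_1$ and under $\sigma_2$ have three elements
each, and they meet only in $t_3$. So the index of $G_3$ is at least $5$, and it
equals $8$.
\end{proof}

\subsection{Trivial products}

Suppose that $6$ divides $n$. Let $N_n$ be the group of braids $g$ such that
$t_n\cdot g=t_n^{h(g)}$ for some $h(g)\in\Gamma$. This element is unique, and
$h:N_n\to\Gamma$ is an anti-homomorphism with kernel $G_n$.

\begin{lemma}\label{lemconj}
If $6$ divides $n$, then $\delta,\eta\in N_n$, with $h(\delta)=s$ and
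$h(\eta)=u^{-1}$. In particular, all conjugates of $t_n$ are in the Hurwitz orbit
of $t_n$.
\end{lemma}

\begin{proof}
As $w_n=1$, we have $t_n\cdot\delta=(b,a,b,a,\dots)$. Moreover
$t_n\cdot\eta=(b,c,b,c,\dots)$. The elements $s$ and $u$ generate $\Gamma$.
\end{proof}

\section{Bases and strong equivalence}\label{secbases}

\subsection{Bases of a punctured disc}\label{subbases}

Let $D$ be a closed disc with $n$ marked points and a base point $*$ on its
boundary. Let $F$ be the fundamental group of the complement of the marked
points, and $\partial\in F$ the boundary loop.

A \emph{basis} is a system of arcs $\alpha_1,\dots,\alpha_n$ from $*$ to the
marked points, disjoint except at $*$, taken up to isotopy and numbered in their
order at $*$. We identify it with the tuple $x=(x_1,\dots,x_n)$ of the
corresponding loops, so that $x_1\cdots x_n=\partial$. The \emph{edge} $e_i$ is
the arc $\alpha_i^{-1}\alpha_{i+1}$, pushed off $*$. A simple closed curve is
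\emph{round at $[i,j]$} if it is freely homotopic to $x_i\cdots x_j$.

\begin{defn}
A \emph{matching} consists of $k$ disjoint arcs joining marked points in pairs,
together with, for odd $n$, a further disjoint arc from $*$ to the remaining
point. A basis is \emph{adapted} to it if these arcs are
$e_1,e_3,\dots,e_{2k-1}$ and, for odd $n$, $\alpha_n$.
\end{defn}

We use the following standard facts (see \cite[Chapters 1, 3, 4 and 9]{FM}).
\begin{enumerate}[(B1)]
\item The Hurwitz action of $B_n$ on bases is simply transitive. The choice of a
basis identifies $B_n$ with the mapping class group of the marked disc. Then
$\sigma_i$ is a half twist along $e_i$, the braid $\tau_i$ is a half twist along
$\alpha_i^{-1}\alpha_{i+2}$, and $\Delta^2_{[i,j]}$ is a Dehn twist along the
curve which is round at $[i,j]$.
\item Two bases with the same first arc differ by an element of $B_{[2,n]}$, and
two bases with the same last arc by an element of $B_{n-1}$. Two bases adapted to
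the same matching differ by an element of $M_k$.
\item Two bases in which the same curve is round at $[1,p]$ differ by an element
of the group $K_p$ of braids whose first $p$ strands run inside a tube. With
$r=n-p$, we have $K_p=B_p\times(F_r\rtimes B_{[p+1,n]})$, where the free group
$F_r$ moves the tube around the $r$ other strands.
\item Cap $D$ with a disc, to obtain a sphere with $n\geq3$ marked points. Then
$B_n$ surjects onto the mapping class group of this sphere, and $B_{n-1}$
surjects onto the stabiliser of the last point. By the Birman exact sequence, the
kernel $\Pi$ is generated by $\Delta_n^2$ and the conjugates of $\Delta_{n-1}^2$
by powers of $\delta$.
\end{enumerate}
We also use the change of coordinates principle: a system of arcs and curves
which is homeomorphic to a given picture can be made equal to that picture by a
choice of basis.

\subsection{Reformulation}

Let $\rho:F\to\Gamma$ be a homomorphism. The \emph{labels} of a basis $x$ are the
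entries of $\rho(x)$.

\begin{defn}
A basis is \emph{standard} if $\rho(x)=t_n$. Two standard bases are
\emph{strongly equivalent} if they differ by an element of $E_n$. A \emph{class}
is an equivalence class for this relation.
\end{defn}

If a standard basis exists, the classes are in bijection with $G_n/E_n$. So we
must show that there is only one class. We argue by induction, under the
hypothesis
\begin{equation}\tag{H}
G_m=E_m\quad\text{for all } m<n .
\end{equation}

\begin{lemma}\label{lemwindow}
Assume \textup{(H)}. An element of $G_n$ supported in a window of length less
than $n$ lies in $E_n$.
\end{lemma}

\begin{proof}
The part of $t_n$ in a window of length $m$ is $t_m$ or $t_m^s$. Its stabiliser
is thus a shifted copy of $G_m=E_m$, and $E_n$ contains the shifted generators.
\end{proof}

\section{Charts and geometric factorisations}\label{seccharts}

In this section we attach bases to equivariant maps with values in $T$. Unless
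stated otherwise, $6$ does not divide $n$, and the labels of a basis are assumed
to form a factorisation of $w_n$.

\subsection{Charts}

Remove from $D$ a small open disc around each marked point. Call the resulting
surface $\Sigma$, and its universal cover $\widetilde\Sigma$. We fix a
$\rho$-equivariant map $\partial\widetilde\Sigma\to T$ as follows.
\begin{itemize}
\item A line above an inner circle is stabilised by a loop whose label is a
twist. It is sent homeomorphically onto the axis of that twist.
\item The based lift of $\partial$ stays at $v_0$, except that for odd $n$ it
crosses the edge from $v_0$ to $w_nv_0$ just before its end.
\end{itemize}
This makes sense because $w_n=u^k$ for even $n$ and $w_n=u^ka$ for odd $n$.

Since $T$ is contractible, this map has equivariant extensions
$\phi:\widetilde\Sigma\to T$. Near the midpoint of an edge, $\phi$ is a
real-valued function. So the usual approximation theorems allow us to make $\phi$
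smooth there and transverse to the midpoints.

\begin{defn}
The \emph{chart} of such a map $\phi$ is the image in $\Sigma$ of the preimage of
the midpoints. It is a compact $1$-manifold. A closed component is
\emph{essential} if it encloses a marked point. A chart is \emph{reduced} if it
has no essential closed component.
\end{defn}

A chart has one end on each inner circle. For odd $n$ it has one more end on
$\partial D$, next to $*$, on the side of the last arc of a basis. After we
shrink the inner circles and slide that end to $*$, its arcs form a matching.

\begin{prop}\label{propchart}
\begin{enumerate}[(i)]
\item A closed component of a chart has trivial image under $\rho$.
\item Let $x$ be a basis adapted to the matching of a reduced chart. Then each
pair $(\rho(x_{2j-1}),\rho(x_{2j}))$, $j\leq k$, is basic. Hence $x$ becomes
standard after applying suitable powers of the $\sigma_{2j-1}$.
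\end{enumerate}
\end{prop}

\begin{proof}
(i) A lift of the curve is sent to a midpoint. The curve is two-sided, so its
monodromy fixes this midpoint without reversing the edge. It is therefore trivial.

(ii) The closed components bound unmarked discs. So the arcs
$\alpha_1,\dots,\alpha_{2k}$ and the loops $x_{2j-1}x_{2j}$ can be drawn disjoint
from the chart. Their based lifts are then sent into the component of $v_0$ in
the complement of the midpoints. Thus the axis of $\rho(x_i)$ contains $v_0$ for
$i\leq2k$, and $\rho(x_{2j-1}x_{2j})$ fixes $v_0$. Lemma~\ref{lemtree} applies.
Once all pairs equal $(a,b)$, the last label for odd $n$ is determined by the
product $w_n$.
\end{proof}

We obtain the Moishezon--Livn\'e theorem, in the form that we need.

\begin{cor}\label{cortrans}
For every $n\geq1$, all factorisations of length $n$ of $w_n$ are in the Hurwitz
orbit of $t_n$.
\end{cor}

\begin{proof}
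We use induction on $n$. Suppose first that $6\nmid n$, and choose a chart. If it
is reduced, Proposition~\ref{propchart}(ii) gives a standard basis. Otherwise,
choose a basis in which an essential closed component is round at $[1,p]$. Then
$6\mid p$, so $0<p<n$. The labels split into factorisations of $1=w_p$ and of
$w_n=w_{n-p}$, to which the induction hypothesis applies.

If $6\mid n$, conjugate the factorisation so that its last entry is $b$. The
other entries have product $b^{-1}=w_{n-1}$. By induction, the original
factorisation is in the orbit of a conjugate of $t_n$. We conclude by
Lemma~\ref{lemconj}.
\end{proof}

\subsection{Moves between charts}

A \emph{band move} is a surgery on a chart along an embedded arc, the core of the
band, which meets the chart only at its two ends.

\begin{prop}\label{propmoves}
Let $x$ and $x'$ be standard bases. There is a sequence of charts $C_0,\dots,C_N$
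with the following properties.
\begin{enumerate}[(i)]
\item $C_0$ and $C_N$ have no closed components, and $x$ and $x'$ are adapted to
their respective matchings.
\item Up to isotopy, two consecutive charts differ by a small circle or by a band
move.
\item If a band has both ends on the same arc, and $\gamma$ is the closed curve
formed by its core and part of this arc, then $\rho(\gamma)^2=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be the matching to which $x$ is adapted. The fundamental group of
$\Sigma-A$ is generated by the loops $x_{2j-1}x_{2j}$, whose labels fix $v_0$. So
we can assign a vertex of $T$, equivariantly, to each component of the preimage
of $\Sigma-A$, the base component receiving $v_0$. The two sides of a lift of an
arc of $A$ receive adjacent vertices, because $a$ and $b$ move $v_0$ to a
neighbour. Interpolating near $A$ gives a map $\phi$ with chart $A$. We adjust it
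in a collar of $\partial\Sigma$ so that it has the prescribed boundary values.
This only makes the arcs spiral near the inner circles. Define $\phi'$ from $x'$
in the same way, agreeing with $\phi$ near the boundary.

Moving along geodesics of $T$ gives an equivariant homotopy from $\phi$ to
$\phi'$. Make it transverse to the midpoints, relative to the boundary. Their
preimage descends to a compact surface in $\Sigma\times[0,1]$, which is vertical
near $\partial\Sigma\times[0,1]$. After a small perturbation, the last coordinate
is a Morse function on this surface, with distinct critical values. Its regular
levels are charts. Passing a critical point creates or deletes a small circle, or
performs a band move. This proves (i) and (ii).

In (iii), the curve $\gamma$ is homotopic to a loop in the surface. Hence
$\rho(\gamma)$ fixes a midpoint, and the stabiliser of a midpoint has order $2$.
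\end{proof}

\section{Primitive factorisations with trivial long factor}\label{secprim}

In this section we assume (H), we assume that $6\nmid n$, and we fix $\rho$
admitting a standard basis.

\begin{defn}
A \emph{reducing curve} is a simple closed curve $\gamma$ which encloses $p>0$
marked points and satisfies $\rho(\gamma)=1$. Necessarily $6\mid p$ and $p<n$.
\end{defn}

If $\gamma$ is round at $[1,p]$, merging the enclosed points turns the labels
into a primitive factorisation $(1,\rho(x_{p+1}),\dots,\rho(x_n))$. Our aim is to
show that $\gamma$ determines a class. The case where only one point lies outside
$\gamma$ needs a separate argument.

\subsection{One remaining point}

\begin{lemma}\label{lemone}
If $n\equiv1\pmod 6$ and $n\geq7$, there exists $z\in B_{n-1}$ such that
$\Delta_n^{-2}z\in E_n$.
\end{lemma}

\begin{proof}
Here $w_n=a$. For loops $y,y'$ with label $a$, write $y<y'$ if they occur in this
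order in some basis. In that case there is a basis which begins with $y$ and ends
with $y'$. Its $n-2$ other labels have product $a^{-1}=w_{n-2}^{\,s}$. By
Corollary~\ref{cortrans}, we can change them into $(b,a,\dots,b)$. So there is a
standard basis which begins with $y$ and ends with $y'$.

By (B2) and Lemma~\ref{lemwindow}, the standard bases beginning with $y$ lie in
one class $L(y)$, and those ending with $y'$ lie in one class $R(y')$. We have
shown that
\[ y<y'\quad\Longrightarrow\quad L(y)=R(y'). \]

Let $x$ be a standard basis, and put $x_i^-=\partial x_i\partial^{-1}$. For odd
$i$, both $x_i$ and $x_i^-$ have label $a$. For each $i$, the tuple
\[ (x_i^-,\dots,x_n^-,x_1,\dots,x_{i-1})=x\cdot\delta^{-(n-i+1)} \]
is a basis. Therefore
\[ R(x_n^-)=L(x_3^-)=R(x_1)=L(x_n^-)=R(x_3)=L(x_1)=R(x_n). \]
So $x$ is strongly equivalent to a basis ending with $x_n^-$. By (B2), that basis
is $x\cdot\Delta_n^{-2}z$ for some $z\in B_{n-1}$.
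\end{proof}

\subsection{The class of a reducing curve}

\begin{prop}\label{proptube}
If $6\mid p$ and $0<p<n$, then $K_p\cap G_n\subseteq E_n$.
\end{prop}

\begin{proof}
Let $g\in K_p\cap G_n$. If $p=n-1$, then $g=\Delta_n^{2i}z'$ with
$z'\in B_{n-1}$. With $z$ as in Lemma~\ref{lemone}, the braid
$g(\Delta_n^{-2}z)^i$ lies in $B_{n-1}\cap G_n$. It is in $E_n$ by
Lemma~\ref{lemwindow}, and so is $g$.

Now let $p\leq n-2$. Using (B3), write $g=fzv$ with $f\in F_r$, $z\in B_p$ and
$v\in B_{[p+1,n]}$. The braid $f$ is a sequence of steps, in each of which the
tube crosses over or under one adjacent strand. Apply these steps to $t_n$.

The labels in the tube have product $1$. So a step leaves the label of the
crossed strand unchanged, and it conjugates all labels in the tube by one
element. The crossed strand moves by $p$ positions. As $p$ is even, its label is
still the one prescribed by $t_n$. By Lemma~\ref{lemconj}, we can follow the step
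by a braid inside the tube which restores the whole tuple to $t_n$. The corrected
step lies in $G_n$ and is supported in a window of length $p+1<n$. It is thus in
$E_n$.

The corrections slide along the tube, so the product of the corrected steps is
$fz'$ for some $z'\in B_p$. Hence $fz'\in E_n$ and $(z'^{-1}z)v\in G_n$. The two
factors $z'^{-1}z$ and $v$ are supported in disjoint windows, so each of them
fixes $t_n$. Both lie in $E_n$ by Lemma~\ref{lemwindow}.
\end{proof}

\begin{prop}\label{propclass}
\begin{enumerate}[(i)]
\item Let $\gamma$ be a reducing curve enclosing $p$ points. There are standard
bases in which $\gamma$ is round at $[1,p]$, and they all lie in one class
$[\gamma]$.
\item Let $A$ be the matching of a reduced chart. There are standard bases
adapted to $A$, and they all lie in one class $[A]$.
\item If $\gamma$ and $\gamma'$ are disjoint reducing curves, then
$[\gamma]=[\gamma']$.
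\item If a reducing curve $\gamma$ is disjoint from $A$, then $[\gamma]=[A]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take a basis in which $\gamma$ is round at $[1,p]$, and apply
Corollary~\ref{cortrans} to the windows $[1,p]$ and $[p+1,n]$. Uniqueness of the
class follows from (B3) and Proposition~\ref{proptube}.

(ii) Existence is Proposition~\ref{propchart}(ii). Uniqueness follows from (B2)
and Lemma~\ref{lempairs}(i).

(iii) We may assume that the curves are not isotopic. After exchanging them if
necessary, choose a basis in which $\gamma$ is round at $[1,p]$, and $\gamma'$ is
round at $[1,q]$ or at $[p+1,q]$, with $p<q$. Make it standard by applying
Corollary~\ref{cortrans} to the windows $[1,p]$, $[p+1,q]$ and $[q+1,n]$. This
settles the first case. In the second case, let the first two windows cross each
other as blocks. This braid fixes $t_n$, since both blocks have product $1$, and
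it lies in $M_k$. So it lies in $E_n$, and it makes $\gamma'$ round at $[1,q-p]$.

(iv) Choose a basis adapted to $A$ in which $\gamma$ is round at $[1,p]$. Applying
powers of the $\sigma_{2j-1}$ preserves both properties, and makes it standard.
\end{proof}

\begin{defn}
The class $[C]$ of a chart $C$ is the class of its matching if $C$ is reduced,
and otherwise the class of any essential closed component of $C$.
\end{defn}

This is well defined by Propositions~\ref{propchart}(i) and~\ref{propclass}.

\section{Connectedness, and the case of a trivial product}\label{secconn}

We now prove Theorem~\ref{thmmain}. By Lemma~\ref{lemsmall} we may assume that
$n\geq4$ and that (H) holds.

\subsection{The case $6\nmid n$}

\begin{prop}\label{propband}
Two consecutive charts $C,C'$ in the sequence of Proposition~\ref{propmoves} have
the same class.
\end{prop}

\begin{proof}
This is clear if they differ by a small circle. So suppose that they differ by a
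band move.

A closed component of $C'$ is either a component of $C$, or it arises from a band
which merges two closed components or has both ends on the same side of one
component. In each case it can be pushed off $C$. So if $C'$ has an essential
closed component, then $[C]=[C']$ by Proposition~\ref{propclass}(iii) or (iv).
The situation is symmetric in $C$ and $C'$. We may therefore assume that both
charts are reduced. Let $A$ and $A'$ be their matchings.

If the band has an end on a closed component, or both ends on the same side of an
arc, then the circles involved bound unmarked discs, and $A'$ is isotopic to $A$.
Four cases remain. Call \emph{inner} an arc joining two marked points.

\emph{Case 1: the band joins two different inner arcs.} Choose a basis $y$ adapted
to $A$ such that the move replaces $e_1$ and $e_3$ by $e_2$ and
$\alpha_1^{-1}\alpha_4$. The loops $y_2y_3$ and $y_1y_4$ surround arcs of $C'$, so
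their labels fix vertices of $T$. Hence $\rho(y_2)\neq\rho(y_3)$ and
$\rho(y_1)\neq\rho(y_4)$. The first two pairs of labels are basic, and these two
inequalities force them to be equal. Twisting the other pairs, we arrange that
all $k$ pairs are equal. Then $y=x\cdot\eta^i$ for some $i$, with $x$ standard and
adapted to $A$.

Put $g=\tau_1^{-1}\in E_{2k}$. We have
\[ y\cdot g=(y_1y_3y_1^{-1},\ y_1y_3^{-1}y_2y_3y_1^{-1},\ y_1,\ y_4,\dots), \]
so $y\cdot g$ is adapted to $A'$. The same is true of $x\cdot\eta^ig\eta^{-i}$.
By Lemma~\ref{lempairs}(ii), this basis is strongly equivalent to $x$.

\emph{Case 2: the band joins the two sides of an inner arc.} The core closes up to
a simple curve $\gamma$ which crosses $A$ exactly once. The new arc runs twice
along the band in the same direction. So $A'$ is the image of $A$ under the
square of a Dehn twist along $\gamma$, of one sign or the other. Choose a basis
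$y$ adapted to $A$ in which $\gamma$ is round at $[1,j]$, where $j<2k$ is odd and
$e_j$ is the arc in question. Twisting the other pairs, we arrange again that
$y=x\cdot\eta^i$ with $x$ standard.

The first $j$ labels of $y$ form a conjugate of $t_j$, and $\rho(\gamma)^2=1$ by
Proposition~\ref{propmoves}(iii). Hence $g=\Delta_j^{\pm4}$ lies in $G_j=E_j$. The
basis $y\cdot g$ is adapted to $A'$, and we conclude as in Case~1.

\emph{Case 3: $n$ is odd and the band joins an inner arc to the arc ending on
$\partial D$.} A neighbourhood of these two arcs and of the band is a disc which
contains three marked points and can be taken to meet $\partial D$ in a short
interval ending at $*$. So $A$ and $A'$ have adapted bases with the same first
$n-3$ arcs. After twisting the pairs, they are standard and still share these
arcs. They differ by an element of $G_n$ supported in $[n-2,n]$, which lies in
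$E_n$ by Lemma~\ref{lemwindow}.

\emph{Case 4: $n$ is odd and the band joins the two sides of the arc ending on
$\partial D$.} Define $\gamma$ as in Case~2. There is a standard basis $x$ adapted
to $A$ in which $\gamma$ is round at some window $[j,n]$. The braid
$g=\Delta_{[j,n]}^{\pm4}$ lies in $G_n$, and $x\cdot g$ is adapted to $A'$. If
$j>1$, then $g\in E_n$ by Lemma~\ref{lemwindow}. If $j=1$, then $w_n^2=1$, so
$n\equiv3\pmod6$ and $n\geq9$. In that case $g$ belongs to $K_6\cap G_n$, which is
contained in $E_n$ by Proposition~\ref{proptube}.
\end{proof}

By Propositions~\ref{propmoves} and~\ref{propband}, any two standard bases lie in
the same class. This proves $G_n=E_n$ when $6\nmid n$.

\subsection{The case $6\mid n$}

Here a closed component of a chart may be parallel to $\partial D$. We avoid this
difficulty by passing to the sphere, and we deduce the result from the case of
$n-1$ points. Put $N'=\langle E_n,\delta,\eta\rangle$, a subgroup of $N_n$.

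\begin{lemma}\label{lemnormal}
We have $N'\cap G_n=E_n$.
\end{lemma}

\begin{proof}
For any basis $x$, the bases $x$ and $x\cdot\delta^2$ are adapted to the same
matching. So $\delta^2\in M_k$. It fixes $t_n$, hence $\delta^2\in E_n$ by
Lemma~\ref{lempairs}(i).

Conjugation by $\delta$ sends $\sigma_1^3$ to $\sigma_2^3$, and $\tau_i$ to
$\tau_{i+1}$ for $i\leq n-3$. Moreover
$\delta\tau_{n-2}\delta^{-1}=\delta^2\tau_{n-3}\delta^{-2}$ lies in $E_n$. As
$\delta^2\in E_n$, it follows that $\delta$ normalises $E_n$. Together with
Lemma~\ref{lempairs}(ii), this shows that $E_n$ is normal in $N'$, and that
$N'/E_n$ is generated by two elements $\delta,\eta$ satisfying
$\delta^2=\eta^3=1$. The map $h$ sends them to the generators $s$ and $u^{-1}$ of
$\ZZ/2*\ZZ/3$. So $h$ is injective on $N'/E_n$.
\end{proof}

\begin{lemma}\label{lemN}
We have $N'=N_n$.
\end{lemma}

\begin{proof}
By \eqref{eqtau} we have $\sigma_{i+1}\sigma_i=\tau_i\sigma_{i+1}$, and therefore
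\[ \sigma_{n-1}\cdots\sigma_2\sigma_1=\tau_{n-2}\tau_{n-4}\cdots\tau_2\,\eta\in N'. \]
Since $\delta^n=\Delta_n^2=\Delta_{n-1}^2(\sigma_{n-1}\cdots\sigma_1)\delta$, both
$\Delta_n^2$ and $\Delta_{n-1}^2$ lie in $N'$. Hence $\Pi\subseteq N'$ by (B4).

Let $g\in N_n$. After multiplying by a power of $\delta$, we may assume that its
permutation fixes $n$. After multiplying by an element of $\Pi$, we may assume by
(B4) that $g\in B_{n-1}$. Then $g$ does not change the last entry $b$ of $t_n$, so
$h(g)$ is a power of $b$. Now $h(\Delta_{n-1}^2)=w_{n-1}=b^{-1}$. So for some $i$
the braid $g\Delta_{n-1}^{2i}$ lies in $G_{n-1}=E_{n-1}$, and $g\in N'$.
\end{proof}

The two lemmas give $G_n=N_n\cap G_n=E_n$. This completes the induction, and the
proof of Theorem~\ref{thmmain}.

\section{Monodromy of elliptic surfaces}\label{secell}

Let $n=12d$ and $k=6d$, and let $z$ be an affine coordinate on $\PP^1$. Since
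$\CW_d$ is connected, it suffices to prove Theorem~\ref{thmell} at the point
$(P,Q)=(1,z^k)$. There $S$ is the set of $n$-th roots of unity.

Let $\alpha_1,\dots,\alpha_n$ be the radial segments from $0$ to $S$, in circular
order. They form a basis of the disc obtained by removing from $\PP^1$ a small
open disc which touches $0$ between $\alpha_n$ and $\alpha_1$. Along these
segments, $Q$ goes from $0$ to $1$ and to $-1$ alternately. The middle root of
$X^3-3X+2Q$ then meets the largest or the smallest root. So the vanishing cycles
alternate between two curves which intersect once. For a suitable trivialisation
of the fibre over $0$, the labels form the tuple $t_n$.

\subsection{Algebraic realisation of the generators}

The first step moves critical values of polynomials, in the manner of Lyashko and
Looijenga \cite{Loo}.

\begin{prop}[L\"onne \cite{Lo1}]\label{propalg}
The image of $E_n$ in $\Mod(\PP^1,S)$ is contained in $\Alg$.
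\end{prop}

\begin{proof}
Let $U$ be the open disc of centre $1$ and radius $3/2$. If $Q$ is monic of degree
$k$ with all its critical values in $U-\{1\}$, then $(1,Q)\in\CW_d$.

Any braid of the roots of $z^k-1$ is given by a loop $R_t$ of monic squarefree
polynomials. Replacing $R_t(z)$ by $\lambda^kR_t(z/\lambda)$ multiplies its
critical values by $\lambda^k$. Choose $\lambda=\lambda(t)\in(0,1]$ continuous,
equal to $1$ at both ends, and small enough elsewhere. We obtain the same braid
from a loop $Q_t=R_t+1$ whose critical values stay in $U-\{1\}$.

The set $Q_t^{-1}(\overline U)$ is a closed disc. On its complement, the branch of
$(Q_t-1)^{1/k}$ asymptotic to $z$ is a coordinate, in which the solutions of
$Q_t=-1$ do not move. So $\Alg$ contains the whole braid group of the disc
$\{|z^k-1|\leq3/2\}$, with its $k$ marked points. This disc contains every second
segment $\alpha_i$. Hence $\Alg$ contains the $\tau_i$ with $i$ of one parity.
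Exchanging the roles of $1$ and $-1$ gives the others.

Next, deform $z^k$ to $Q_0=z^k-\kappa$, with $\kappa\neq0$ small and purely
imaginary. The set $Q_0^{-1}([-1,1])$ consists of $k$ disjoint arcs, each close to
the union of two consecutive radial segments. Along the path
$(\varepsilon^2,Q_0)$, with $\varepsilon$ decreasing from $1$, the points of $S$
move along these arcs towards the roots $r_1,\dots,r_k$ of $Q_0$. Number the roots
so that $r_1$ lies on an edge $e_i$ with $i<n$.

The conditions $P(r_j)=0$ define $k$ distinct lines in the space of polynomials
of degree at most $1$. So there is a loop $P_t$ in their complement, based at $1$,
such that $P_t(r_1)$ winds once around $0$ and the other $P_t(r_j)$ have winding
number zero. For small $\varepsilon$, the loop $(\varepsilon^2P_t,Q_0)$ lies in
$\CW_d$, and its singular fibres lie over the points
\[ r_j\pm\varepsilon^3P_t(r_j)^{3/2}/Q_0'(r_j)+O(\varepsilon^6). \]
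Its monodromy is $\sigma_i^{\pm3}$. By \eqref{eqtau}, this element and the half
twists $\tau_1,\dots,\tau_{n-2}$ generate $E_n$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmell}]
By (B4), the group $\Stab$ is the image of $N_n$. The subgroup $\Pi$ of $N_n$
contains $\Delta_{n-1}^2$ and its conjugate by $\delta$, which $h$ sends to
$b^{-1}$ and $a^{-1}$. So $h(\Pi)=\Gamma$ and $N_n=G_n\Pi$. Thus $\Stab$ is the
image of $G_n$, which equals $E_n$ by Theorem~\ref{thmmain}. By
Proposition~\ref{propalg}, we get $\Stab\subseteq\Alg$. The reverse inclusions
were noted in the introduction.
\end{proof}

The theorem can be restated as a description of connected components, parallel to
the one in \cite[Part~5]{Rip}. Fix a set $S_0$ of $12d$ points on the sphere. Let
$\widetilde\CW_d$ be the covering of $\CW_d$ which parametrises a point of $\CW_d$
together with an isotopy class of orientation-preserving homeomorphisms
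$(S^2,S_0)\to(\PP^1,S)$.

\begin{cor}
The monodromy representation induces a bijection between the connected components
of $\widetilde\CW_d$ and the conjugacy classes of homomorphisms
$\pi_1(S^2-S_0)\to\Gamma$ which send the loop around each puncture to a twist.
\end{cor}

\begin{proof}
The mapping class group acts transitively on the first set, with stabiliser
$\Alg$. By Corollary~\ref{cortrans} it acts transitively on the second set, with
stabiliser $\Stab$. The map is equivariant, and $\Alg=\Stab$.
\end{proof}

\begin{rmk}
The argument gives generators only. It does not decide whether $G_n$ is finitely
presented, and it does not describe the kernel of $\pi_1(\CW_d)\to\Alg$.
\end{rmk}

\end{document}
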